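\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Stable flexibility of partial completions of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every affine variety which contains an affine space as a Zariski open subset becomes flexible after multiplication by an affine space, whatever the geometry of the boundary. The same holds for all affine cones over smooth projective completions of affine spaces and over their smooth blow-ups. The proof rests on a construction of cylinders which pass through an arbitrary point of the boundary.
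\end{abstract}

\maketitle

\section*{Introduction}

An affine variety $X$ is called \emph{flexible} if the group $\SAut(X)$ generated by all algebraic actions of the additive group $\Ga$ on $X$ is transitive on the smooth locus $X_{\reg}$. In dimension at least two, this group is then $r$-transitive for every $r$ \cite{AFKKZ}. It is usually much easier to produce an open orbit than to decide what happens outside of it. Gizatullin \cite{Giz} expected that a smooth affine surface whose automorphism group has an open orbit with finite complement is homogeneous, and this was disproved by Kovalenko \cite{Kov}. In higher dimension, it is not even known whether products of Danielewski surfaces, which do have an open orbit, are flexible \cite{Prod}.

On the other hand, Danielewski's examples \cite{Dan} show that $X\times\A^{1}$ can be flexible when $X$ is not. One says that $X$ is \emph{stably flexible} if $X\times\A^{N}$ is flexible for some $N$ \cite{KKT,Isa}. The additional $\Ga$-actions which appear on such products were studied for surfaces by Bandman and Makar-Limanov \cite{BML} and for the Russell cubic by Dubouloz \cite{Dub09}. Cylinders over Koras--Russell threefolds have recently been shown to be flexible \cite{Pol,ADWW}. These results concern surfaces or varieties given by explicit equations. They lead to a stable form of Gizatullin's question: \emph{if $\SAut(X\times\A^{N})$ has an open orbit for some $N$, is $X$ stably flexible?}

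The basic case of this question is that of a variety $X$ which contains an affine space $U\simeq\A^{n}$ as an open subset. The translations of $U$ then give rise to an open orbit on some $X\times\A^{N}$, but they say nothing about the divisor $X\setminus U$, which can be singular and have non-rational components. We settle this case. The question for arbitrary $X$ is not settled here.

Recall that a \emph{cylinder} in a smooth variety is an open subset of the form $V\times\A^{1}$. Our first result says that, after passing to an affine bundle, cylinders can be found through every point of the boundary.

\begin{thm*}
Let $X$ be a smooth variety of dimension $n$ and let $D\subset X$ be a divisor such that $X\setminus D$ is isomorphic to the complement in $\A^{n}$ of a closed subset of codimension at least two. Then for every $p\in D$ there exist an open neighborhood $X_{1}$ of $p$, an affine bundle $M\rightarrow X_{1}$ of rank $n$ and a cylinder in $M$, one of whose fibers projects onto a curve which passes through $p$ and is not contained in $D$.
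\end{thm*}

As in Danielewski's fiber product trick \cite{Dan}, the proof consists in looking at a single variety through two different projections. We use Gabber's presentation lemma to transplant the formal neighborhood of $D$ near $p$ into a relative affine line $Y$, in the manner of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. We then modify $X\times Y$ along the graph of this identification. The use of a graph to compare two embeddings of the same scheme is borrowed from Asanuma's construction of stably polynomial algebras \cite{Asa}.

Turning these cylinders into $\Ga$-actions gives our main result.

\begin{thm*}
a) Let $X$ be an affine variety which contains an open subset isomorphic to $\A^{n}$. Then $X\times\A^{9n+6}$ is flexible.

b) Let $X$ be a smooth variety which contains an open subset isomorphic to the complement in $\A^{n}$ of a closed subset of codimension at least two. Then every affine bundle over $X$ with affine total space is stably flexible, and so is every affine cone over $X$ when $X$ is projective. In particular, $X$ is algebraically elliptic in the sense of Gromov.
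\end{thm*}

The closest earlier results require a good chart around \emph{every} point of $X$, whereas we require only one chart. Arzhantsev, Perepechko and S\"u\ss{} \cite{APS} proved infinite transitivity on the universal torsors of varieties covered by affine spaces. Gromov \cite{Gro} asked how ellipticity behaves under birational modifications. It is known for the blow-up along a smooth center of a variety covered by complements of subsets of codimension two in $\A^{n}$ \cite{LT}, or by stably flexible open subsets \cite{KKT}, and for complete uniformly rational varieties \cite{AKZ}. In the holomorphic category, the Oka property is now known to extend across proper closed analytic subsets, see \cite{ADGWX} and the references therein. That statement concerns holomorphic maps into $X$ and does not provide algebraic automorphisms.\\

All varieties are irreducible, separated and defined over $\C$, and topological terms refer to the Zariski topology. An \emph{affine bundle} is a locally trivial torsor under a vector bundle. We use Zariski's Main Theorem in the following form: a quasi-finite birational morphism to a normal variety is an open immersion.

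\section{Cylinders in affine bundles over partial completions}

\begin{defn}
A \emph{partial completion of $\A^{n}$}, where $n\geq1$, is a smooth variety $X$ for which there exist an open subset $U\subset X$ and an isomorphism
\[
\xi=(\xi_{1},\ldots,\xi_{n}):U\stackrel{\simeq}{\longrightarrow}\A^{n}\setminus Z,
\]
where $Z\subset\A^{n}$ is closed, possibly empty, of codimension at least two.
\end{defn}

We can and will always assume that $D=X\setminus U$ is empty or of pure codimension one. Indeed, let $U'\supset U$ be the complement of the divisorial part of $X\setminus U$. The functions $\xi_{i}$ extend to $U'$ by normality. The form $d\xi_{1}\wedge\cdots\wedge d\xi_{n}$ has no zero on $U$, hence none on $U'$. So $\xi:U'\rightarrow\A^{n}$ is \'etale and birational. It is therefore an open immersion, and we may replace $U$ by $U'$. We call $D$, with its reduced structure, the \emph{boundary} of $X$.

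\begin{example}\label{exa:completions}
Every smooth projective rational surface contains $\A^{2}$. Every smooth projective variety of dimension $n$ with a $\Gm$-action having finitely many fixed points contains $\A^{n}$, as its open Bia\l{}ynicki-Birula cell. If $X$ is a partial completion of $\A^{n}$, then so is the complement in $X$ of any closed subset of codimension at least two. The same therefore holds for every smooth variety with a proper birational morphism to $X$.
\end{example}

\begin{example}\label{exa:hypersurface}
Given any polynomial $f\in\C[z,t_{1},\ldots,t_{r}]$, the hypersurface $X_{f}\subset\A^{r+3}$ with equation
\[
x^{2}y=x+z+z^{2}f(z,t)
\]
is smooth. The formulas $z=x(x\eta-1)$ and $y=\eta+(x\eta-1)^{2}f(z,t)$ define an injective birational morphism, hence an open immersion, from $\mathrm{Spec}(\C[x,\eta,t])=\A^{r+2}$ to $X_{f}$. The boundary is the product of the $y$-line with the hypersurface $\{1+zf=0\}$ of $\A^{r+1}$. It can thus be reducible, non-rational or singular. For $r=1$ and $f=z-2+t^{3}$, it has a line of cusps.
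\end{example}

\begin{defn}
A \emph{cylinder} in a smooth variety $M$ is an open subset of $M$ endowed with an isomorphism to $V\times\A^{1}$, for some smooth affine variety $V$. The curves $\{v\}\times\A^{1}$ are its \emph{fibers}.

A morphism $\gamma:\A^{1}\rightarrow X$ to a smooth variety is a \emph{stably cylindrical line} if there exist an open subset $X_{1}\subset X$, an affine bundle $M\rightarrow X_{1}$ of rank at most $\dim X$ and a cylinder in $M$ such that $\gamma$ is the restriction of the projection $M\rightarrow X$ to one of its fibers.
\end{defn}

The following form of Gabber's presentation lemma is our only source of information on the boundary.

\begin{prop}\label{prop:Gabber}\cite[Theorem 3.1.1]{CTHK}
Let $W$ be a smooth affine variety of dimension $n$, let $D\subsetneq W$ be a closed subset and let $p\in D$. There exist a morphism $\pi=(t,z):W\rightarrow\A^{n-1}\times\A^{1}$, an open subset $V\subset\A^{n-1}$ and an open neighborhood $X_{0}\subset t^{-1}(V)$ of $p$ such that, with $D_{0}=D\cap X_{0}$:

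a) $D_{0}=D\cap t^{-1}(V)$ and $t:D_{0}\rightarrow V$ is finite;

b) $\pi|_{X_{0}}$ is \'etale and restricts to a closed immersion $D_{0}\hookrightarrow V\times\A^{1}$;

c) $\pi^{-1}(\pi(D_{0}))\cap X_{0}=D_{0}$.
\end{prop}

\subsection{The affine bundle attached to a point of the boundary}\label{subsec:bundle}

Let $X$ be a partial completion of $\A^{n}$ and let $p$ be a point of its boundary $D$. We apply Proposition \ref{prop:Gabber} to an affine neighborhood of $p$. Shrinking $V$ around $t(p)$ and $X_{0}$ accordingly, we assume that $V$ is a principal open subset of $\A^{n-1}$. The subsets $D_{0}$ and $t^{-1}(V)\setminus X_{0}$ of the affine variety $t^{-1}(V)$ are closed and disjoint. We may thus replace $X_{0}$ by a principal open subset of $t^{-1}(V)$ containing $D_{0}$, and assume that $X_{0}$ is affine. Put
\[
Y=V\times\A^{1}\subset\A^{n},\qquad B=\OO(Y)=\OO(V)[z],\qquad A=\OO(X_{0}).
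\]

The ring $B$ is factorial and the hypersurface $\pi(D_{0})$ is finite over $V$. So the ideal of $\pi(D_{0})$ is generated by a polynomial $P\in B$ which is monic in $z$, of degree $d\geq1$. Let $e=P\circ\pi\in A$. By b) and c), the function $e$ generates the ideal of $D_{0}$ and $\pi$ induces an isomorphism $B/PB\simeq A/eA$. By induction,
\begin{equation}\label{eq:dense}
A=\pi^{*}B+e^{j}A\quad\textrm{for every }j\geq1.
\end{equation}

We differentiate functions on $X_{0}$ with respect to the \'etale coordinates $\pi$. Both $\xi$ and $\pi$ are \'etale on $X_{0}\cap U=\mathrm{Spec}(A_{e})$, so the Jacobian matrix $J$ of $\xi$ belongs to $\mathrm{GL}_{n}(A_{e})$. Fix an integer $m\geq0$ such that the entries of $e^{m}\xi$ and of $e^{m}J^{-1}$ lie in $A$, and set
\[
k=3m+3.
\]

\begin{defn}
We let $M\rightarrow X_{1}=U\cup X_{0}$ be the affine bundle of rank $n$ obtained by gluing $U\times\A^{n}$, with points $(x,y)$, and $X_{0}\times\A^{n}$, with points $(x,w)$, over $X_{0}\cap U$ by the rule
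\begin{equation}\label{eq:gluing}
y=\pi(x)+e(x)^{k}J(x)^{-1}w.
\end{equation}
\end{defn}

The variety $M$ is smooth and $y$ is a morphism $M\rightarrow\A^{n}$. Applying \eqref{eq:dense} to the entries of $e^{m}\xi$, we find a vector $a$ of rational functions on $Y$ such that
\begin{equation}\label{eq:approx}
P^{m}a\in B^{n}\qquad\textrm{and}\qquad a\circ\pi-\xi\in e^{k+1}A^{n}.
\end{equation}
Write $Y_{P}=\{P\neq0\}\subset Y$. The next result describes $M$ from the point of view of the second projection $y$.

\begin{thm}\label{thm:two-projections}
Let $a$ be any vector satisfying \eqref{eq:approx}. The subset $M'=(U\times Y_{P})\sqcup(D_{0}\times\A^{n})$ of $M$ is open. The rational map
\[
\Psi=(y,u),\qquad u=P(y)^{-k}\bigl(a(y)-\xi(x)\bigr),
\]
is an open immersion $M'\rightarrow Y\times\A^{n}$. It is given on $D_{0}\times\A^{n}$ by $(x,w)\mapsto(\pi(x),w)$, and the complement of its image is
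\[
\Sigma=\{(y,u)\in Y_{P}\times\A^{n}\;:\;a(y)-P(y)^{k}u\in Z\}.
\]
\end{thm}

\begin{proof}
We first work in the chart $X_{0}\times\A^{n}$. The condition $y\in Y$ defines a principal open subset $\mathrm{Spec}(R_{0})$ of this chart. It contains $D_{0}\times\A^{n}$, since $y=\pi(x)$ there. Put $l=k-m=2m+3$ and
\[
h=y-\pi(x)=e^{k}J^{-1}w\in e^{l}R_{0}^{n}.
\]
For a rational function $b$ on $Y$, let $db(h)=\sum_{j}(\partial_{j}b\circ\pi)h_{j}$. Taylor's formula gives
\begin{equation}\label{eq:Taylor0}
b(y)\equiv b\circ\pi+db(h)\mod e^{2l}R_{0}\qquad\textrm{for every }b\in B.
\end{equation}
In particular $P(y)=e\varepsilon$, where $\varepsilon\in1+e^{l-1}R_{0}$. The intersection of $M'$ with our chart is therefore $\mathrm{Spec}(R)$, where $R=R_{0}[\varepsilon^{-1}]$. Its intersection with the other chart is $U\times Y_{P}$. This shows that $M'$ is open.

Next we extend \eqref{eq:Taylor0} to functions with poles. We have $\varepsilon\equiv1+e^{-1}dP(h)$ modulo $e^{2l-1}R$, and $(\varepsilon-1)^{2}\in e^{2l-2}R$. As $\varepsilon$ is invertible in $R$, it follows that
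\[
\varepsilon^{-m}\equiv1-m\,e^{-1}dP(h)\mod e^{2l-2}R.
\]
Let $b=P^{-m}b_{0}$ with $b_{0}\in B$, so that $b(y)=e^{-m}\varepsilon^{-m}b_{0}(y)$. We multiply the last congruence by \eqref{eq:Taylor0} for $b_{0}$, and then by $e^{-m}$. Since $2l-2-m=k+1$, we obtain
\begin{equation}\label{eq:Taylor}
b(y)\equiv b\circ\pi+db(h)\mod e^{k+1}R\qquad\textrm{for every }b\in P^{-m}B.
\end{equation}

We apply this to the entries of $a$. By \eqref{eq:approx}, the Jacobian matrix of $a\circ\pi$ differs from $J$ by a matrix with entries in $e^{k}A$. Since $h$ is divisible by $e$, this gives
\[
a(y)\equiv\xi+Jh=\xi+e^{k}w\mod e^{k+1}R^{n}.
\]
Consequently $u=e^{-k}\varepsilon^{-k}(a(y)-\xi)$ belongs to $R^{n}$ and is congruent to $w$ modulo $e$. As $u$ is also regular on $U\times Y_{P}$, the map $\Psi$ is a morphism on $M'$. Its restriction to $D_{0}\times\A^{n}$ is as stated, and is a bijection onto $\{P=0\}\times\A^{n}$.

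On $U\times Y_{P}$ we have $\xi(x)=a(y)-P(y)^{k}u$. So $\Psi$ maps $U\times Y_{P}$ isomorphically onto $(Y_{P}\times\A^{n})\setminus\Sigma$. Thus $\Psi$ is injective and birational, with image $(Y\times\A^{n})\setminus\Sigma$. By Zariski's Main Theorem it is an open immersion.
\end{proof}

When $Z$ is empty, the theorem says that $M'\simeq V\times\A^{n+1}$. Note that no assumption was made on the singularities of $D$ at $p$.

\subsection{The case of the projective line}

Let $X=\PP^{1}$, let $U=\mathrm{Spec}(\C[\xi])$ and let $p$ be the point at infinity. We take $X_{0}=Y=\mathrm{Spec}(\C[x])$, where $x=\xi^{-1}$, and $\pi=\mathrm{id}$. Then $P(y)=y$, $J=-x^{-2}$, and we may choose $a(y)=y^{-1}$. In this case the construction already works with $k=0$. The gluing \eqref{eq:gluing} becomes $y=x-x^{2}w$. The function $v=\xi y=1-xw$ is regular on $M$, and $(y,v,w)$ identifies $M$ with the affine quadric surface
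\[
yw=v(1-v).
\]
The open subset $M'$ is the complement of the line $\{y=v=0\}$. It is an affine plane with coordinates
\[
y\qquad\textrm{and}\qquad u=\frac{1}{y}-\xi=\frac{1-v}{y}=\frac{w}{v}.
\]
The line $\{u=0\}$ of this plane projects isomorphically onto $X_{0}$. So the two projections of Theorem \ref{thm:two-projections} are here the familiar $\A^{1}$-bundle of the quadric over $\PP^{1}$ and its $\A^{1}$-fibration $y$ over $\A^{1}$.

\subsection{Chains of stably cylindrical lines}

It remains to choose $a$ in such a way that the set $\Sigma$ can be avoided. Part b) below is the first theorem of the introduction.

\begin{thm}\label{thm:lines}
Let $X$ be a partial completion of $\A^{n}$, with boundary $D=X\setminus U$.

a) Any two points of $U$ are joined by a chain of two stably cylindrical lines contained in $U$.

b) Every point $p\in D$ lies on a stably cylindrical line which meets $U$.
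\end{thm}

\begin{proof}
Choose a non-constant polynomial $F$ on $\A^{n}$ which vanishes on $Z$. Let $\delta$ be its degree and $F_{\delta}$ its homogeneous part of degree $\delta$.

a) We identify $U$ with $\A^{n}\setminus Z$ and fix $x\in U$. The lines joining $x$ to the points of $Z$ sweep out a set of dimension at most $n-1$. So for a general vector $c\in\C^{n}$, the line $x+\C c$ does not meet $Z$ and $F_{\delta}(c)\neq0$. The second condition implies that the projection $\A^{n}\rightarrow\A^{n}/\C c$ is finite on $Z$. The image of $Z$ is then closed and does not contain the image of $x$. Hence $x+\C c$ is a fiber of a cylinder in $U$. These lines cover a dense open subset of $U$, and the assertion follows by intersecting two such open subsets.

b) We use the notation of subsection \ref{subsec:bundle}. Start with a vector $a'$ satisfying \eqref{eq:approx} and choose $c\in\C^{n}$ with $F_{\delta}(c)\neq0$. For every integer $L\geq k+1$ and every $b\in\C^{n}$, the vector
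\[
a=a'+P^{L}(b+cz)
\]
again satisfies \eqref{eq:approx}. Fix $L$ so large that $P^{m}(a-P^{k}u)$, viewed as a polynomial in $z$ with coefficients in $\OO(V\times\A^{n})^{n}$, has leading term $cz^{(L+m)d+1}$. This condition does not depend on $b$. Then $P^{m\delta}F(a-P^{k}u)$ is a polynomial in $z$ over $\OO(V\times\A^{n})$ with leading coefficient $F_{\delta}(c)\in\C^{*}$, and it vanishes on $\Sigma$. By Theorem \ref{thm:two-projections}, $\Sigma$ is closed in $Y\times\A^{n}$. So the projection
\[
q:Y\times\A^{n}\rightarrow V\times\A^{n},\qquad(t,z,u)\mapsto(t,u)
\]
is finite on $\Sigma$, and $q(\Sigma)$ is closed.

Let $t_{0}=t(p)$ and $\ell=q^{-1}(t_{0},0)$. The line $\ell$ meets $\Sigma$ if and only if
\[
b=P(t_{0},z)^{-L}\bigl(\zeta-a'(t_{0},z)\bigr)-cz
\]
for some $\zeta\in Z$ and some $z\in\C$ with $P(t_{0},z)\neq0$. Such vectors $b$ form a set of dimension at most $\dim Z+1\leq n-1$. We choose $b$ outside of it. There is then an affine open neighborhood $V'$ of $(t_{0},0)$ disjoint from $q(\Sigma)$, and $\Psi^{-1}(q^{-1}(V'))\simeq V'\times\A^{1}$ is a cylinder in $M$.

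The fiber $\Psi^{-1}(\ell)$ of this cylinder contains $\Psi^{-1}(\pi(p),0)=(p,0)$. Since $P$ is monic in $z$, it vanishes at only finitely many points of $\ell$. All the other points of $\Psi^{-1}(\ell)$ lie over $U$.
\end{proof}

\section{Additive group actions on products with affine spaces}

A cylinder in an affine variety comes from a $\Ga$-action as soon as it is a principal open subset, see for instance \cite{KPZ}. The cylinders constructed above need not be principal, and they live in an affine bundle over an open subset. Both defects disappear after multiplication by an affine space. We first record that cylinders can be pulled back.

\begin{prop}\label{prop:pullback}
Let $\rho:T\rightarrow W$ be an affine bundle or a $\Gm$-torsor over a smooth variety.

a) Let $\ell$ be a fiber of a cylinder in $W$. Every point of $\rho^{-1}(\ell)$ lies on a fiber of a cylinder in $T$ which is mapped isomorphically onto $\ell$.

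b) Let $\gamma$ be a stably cylindrical line in $W$ and let $s\in\A^{1}$. For every point $\tilde{x}\in\rho^{-1}(\gamma(s))$ there is a stably cylindrical line $\tilde{\gamma}$ in $T$ such that $\rho\circ\tilde{\gamma}=\gamma$ and $\tilde{\gamma}(s)=\tilde{x}$.
\end{prop}

\begin{proof}
Let $V\times\A^{1}\subset W$ be a cylinder and let $\ell=\{v\}\times\A^{1}$. Over this affine variety, $\rho$ is a vector bundle or the complement of the zero section of a line bundle. As $V$ is smooth and affine, every vector bundle on $V\times\A^{1}$ is the pull-back of a vector bundle on $V$ \cite{Lin}. After shrinking $V$ around $v$, we thus have $\rho^{-1}(V\times\A^{1})\simeq(V\times G)\times\A^{1}$ over $V\times\A^{1}$, where $G$ is an affine space or $\Gm$. This proves a).

If $\gamma$ comes from a cylinder in an affine bundle $M\rightarrow W_{1}$, then $M\times_{W}T$ is an affine bundle of the same rank over $\rho^{-1}(W_{1})$. So b) follows from a) applied to $M\times_{W}T\rightarrow M$.
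\end{proof}

\begin{thm}\label{thm:orbits}
Let $X$ be an affine variety of dimension $n$ and let $\gamma:\A^{1}\rightarrow X_{\reg}$ be a stably cylindrical line. Then there is a $\Ga$-action on $X\times\A^{9n+6}$ having an orbit which projects onto $\gamma(\A^{1})$.
\end{thm}

\begin{proof}
We use two classical bounds on an affine variety of dimension $r$. Every closed subset is the common zero set of $r+1$ regular functions (Kronecker), and every vector bundle of rank $j$ is generated by $r+j$ global sections \cite{For}.

Let $M\rightarrow X_{1}\subset X_{\reg}$ be an affine bundle of rank at most $n$ containing a cylinder which gives rise to $\gamma$. We first transfer this cylinder to a product of $X$ with an affine space, by means of Jouanolou's trick. Choose $f_{0},\ldots,f_{n}\in\OO(X)$ with common zero set $X\setminus X_{1}$ and put
\[
H=\Bigl\{\sum f_{i}s_{i}=1\Bigr\}\;\subset\;\Omega=\Bigl\{\sum f_{i}s_{i}\neq0\Bigr\}\;\subset\;X\times\mathrm{Spec}(\C[s_{0},\ldots,s_{n}]).
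\]
Then $H\rightarrow X_{1}$ is an affine bundle, $\Omega\simeq H\times\Gm$ over $X_{1}$, and $\Omega$ is smooth and affine of dimension $2n+1$. The affine bundle $M\times_{X_{1}}\Omega\rightarrow\Omega$ is therefore a vector bundle, and it is a quotient of the trivial bundle of rank $3n+1$. We obtain morphisms over $X$
\[
\Omega\times\A^{3n+1}\longrightarrow M\times_{X_{1}}\Omega\longrightarrow M\times_{X_{1}}H\longrightarrow M.
\]
The middle one is a $\Gm$-torsor and the other two are affine bundles. Now $\Omega\times\A^{3n+1}$ is an open subset of $X'=X\times\A^{4n+2}$. By Proposition \ref{prop:pullback} a), it contains a cylinder $C\simeq V\times\A^{1}$ having a fiber $\{v\}\times\A^{1}$ which projects onto $\gamma(\A^{1})$.

We now make this cylinder principal. Let $\nu=\dim X'+1=5n+3$ and choose $g_{1},\ldots,g_{\nu}\in\OO(X')$ with common zero set $X'\setminus C$. Put
\[
X''=X'\times\mathrm{Spec}(\C[v_{0},\ldots,v_{\nu}])=X\times\A^{9n+6},\qquad\omega=\sum_{i=1}^{\nu}g_{i}v_{i}\in\OO(X'').
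\]
As $C$ is affine, there are $c_{i}\in\OO(C)$ with $\sum c_{i}g_{i}=1$. The functions $\omega$ and
\[
v_{i}'=v_{i}+c_{i}(v_{0}-\omega),\qquad i=1,\ldots,\nu,
\]
form a system of coordinates on $C\times\A^{\nu+1}$ over $C$. Indeed, we recover $v_{0}=\sum g_{i}v_{i}'$, and then the other $v_{i}$. Since $\omega$ vanishes over $X'\setminus C$, we get an isomorphism over $C$
\[
\{\omega\neq0\}\simeq V\times\A^{1}\times\Gm\times\A^{\nu},
\]
under which $\omega$ is the coordinate on $\Gm$.

Translation on the factor $\A^{1}$ defines a locally nilpotent derivation $\partial$ of $\OO(X'')_{\omega}$ such that $\partial\omega=0$. For large $j$, the derivation $\omega^{j}\partial$ maps a finite set of generators of $\OO(X'')$ into $\OO(X'')$. It thus restricts to a locally nilpotent derivation of $\OO(X'')$. The curve $\{v\}\times\A^{1}\times\{1\}\times\{0\}$ is an orbit of the corresponding $\Ga$-action, and it projects onto $\gamma(\A^{1})$.
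\end{proof}

Recall that a smooth variety $X$ is \emph{algebraically elliptic} if there are a vector bundle $E\rightarrow X$ and a morphism $E\rightarrow X$ which is the identity on the zero section and whose restriction to each fiber is a submersion at the origin. Such a morphism is called a dominating spray. We can now prove the second theorem of the introduction.

\begin{thm}\label{thm:main}
Let $W$ be an affine variety of one of the following kinds:

a) a variety which contains an open subset isomorphic to an affine space;

b) the total space of an affine bundle over a partial completion of an affine space;

c) the affine cone over a projective partial completion $X\subset\PP^{r}$ of an affine space.

Then $W\times\A^{N}$ is flexible for $N=9\dim W+6$. Moreover, every partial completion of an affine space is algebraically elliptic.
\end{thm}

\begin{proof}
The group $\SAut(W\times\A^{N})$ contains the translations of $\A^{N}$. So its orbits in $W_{\reg}\times\A^{N}$ are the products with $\A^{N}$ of the classes of an equivalence relation $\sim$ on $W_{\reg}$. We have to show that there is only one class. By Theorem \ref{thm:orbits}, all the points of a stably cylindrical line in $W_{\reg}$ are equivalent.

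a) We may assume that $\dim W\geq1$. Then $W_{\reg}$ is a partial completion of an affine space, and any two of its points are equivalent by Theorem \ref{thm:lines}.

b) Let $\rho:W\rightarrow X$ be the given affine bundle. Since $\rho$ is locally trivial, any two distinct points of a fiber of $\rho$ lie on a fiber of a cylinder in $W$, and so are equivalent. By Theorem \ref{thm:lines} and Proposition \ref{prop:pullback} b), every class meets every fiber of $\rho$. Hence there is only one class.

c) If the vertex is a smooth point of $W$, then $W$ is a linear space and there is nothing to prove. Otherwise $\rho:W_{\reg}\rightarrow X$ is the $\Gm$-torsor associated to $\OO_{X}(-1)$. As $\mathrm{Pic}(U)=0$, there is an equivariant isomorphism $\rho^{-1}(U)\simeq U\times\Gm$. Let $\lambda$ be the coordinate on $\Gm$. It is constant along every morphism $\A^{1}\rightarrow\rho^{-1}(U)$. So Theorem \ref{thm:lines} and Proposition \ref{prop:pullback} b) show that each level set $U\times\{\lambda_{0}\}$ is contained in a single class, and that every class contains such a level set.

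The divisor of the rational function $\lambda$ on $W_{\reg}$ is supported on $\rho^{-1}(D)$. It is non-zero, for otherwise $\lambda$ would trivialize $\OO_{X}(-1)$. Choose a point $\tilde{p}\in\rho^{-1}(D)$ at which $\lambda$ or $\lambda^{-1}$ is regular and vanishes. There is a stably cylindrical line through $\tilde{p}$ which meets $\rho^{-1}(U)$, and $\lambda$ restricts to a non-constant rational function on it. It follows that one class contains $U\times\{\lambda_{0}\}$ for all but finitely many $\lambda_{0}\in\C^{*}$.

The homotheties of the cone normalize $\SAut(W\times\A^{N})$, so they permute the classes. They must preserve the class just found, since it is the only one containing almost all level sets. As they permute the level sets transitively, this class contains all of them. It is therefore equal to $W_{\reg}$.

Finally, let $X$ be any partial completion of an affine space. By the theorem of Jouanolou and Thomason \cite[Proposition 4.4]{Wei}, there is an affine bundle $W\rightarrow X$ with affine total space. The smooth variety $W'=W\times\A^{N}$ is flexible by b), so it carries a dominating spray $W'\times\A^{j}\rightarrow W'$ \cite[Appendix]{AFKKZ}. The smooth morphism $W'\rightarrow X$ has sections over the members $X_{i}$ of an open cover of $X$. Composing, we get morphisms $X_{i}\times\A^{j}\rightarrow X$ which restrict to the inclusion on $X_{i}\times\{0\}$ and are submersions at the origin of each fiber. The existence of such local dominating sprays is equivalent to algebraic ellipticity \cite{KZ}.
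\end{proof}

\begin{rem}
The linear structure of $U$ enters twice in subsection \ref{subsec:bundle}. It allows us to approximate $\xi$ by a map $a$ defined on the whole of $Y_{P}$, and then to translate and rescale $U$ by means of $a$ and $P^{k}$. We do not know a substitute for these operations when $U$ is an arbitrary flexible variety. This is why the general question stated in the introduction is left open. We have made no attempt to optimize the number $9n+6$.
\end{rem}

\begin{example}
The factor $\A^{N}$ cannot be omitted in Theorem \ref{thm:main}. The Danielewski surfaces $x^{j}y=z(z-1)$ contain $\A^{2}$ as the complement of the line $\{x=z-1=0\}$, but for $j\geq2$ the function $x$ is invariant under all their $\Ga$-actions \cite{ML01}. Danielewski's isomorphisms show that these surfaces are stably flexible. Part a) of the theorem gives the same conclusion for all the hypersurfaces $X_{f}$ of Example \ref{exa:hypersurface}. In particular, an automorphism of $X_{f}\times\A^{N}$ can move any singular point of the boundary into the open affine space.

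By Example \ref{exa:completions} and part c), the affine cone over any smooth projective rational surface is stably flexible, for every projective embedding. So is the cone over any variety obtained from $\PP^{n}$ by a sequence of blow-ups with smooth centers. Some of these cones admit no non-trivial $\Ga$-action at all \cite{CPW}.
\end{example}

\end{document}
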